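\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Periodic Orbit Quantization: How to Make the Berry-Tabor Formula Converge Exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic inversion and Pad\'e resummation treat semiclassical eigenvalues as poles of a meromorphic response function. We prove that this premise fails for the circle billiard, the standard integrable test case: every pole of its Berry-Tabor sum carries a logarithmic branch point. We then give a method that converges exponentially for analytic integrable systems with two degrees of freedom. In a first step each amplitude is divided by the square root of the orbit length, which turns the eigenvalues into two-sheeted branch points. In a second step these are located with an explicit conformal filter. Orbits shorter than $S$ yield an eigenvalue with error $O(\ee^{-hS})$ for every $h<\sigma r$, where $\sigma=18/(25\sqrt{15})$ and $r$ is the radius of a disk that contains no other singularity on either sheet. The constant $\sigma$ is optimal for signals with this analytic structure. For the circle billiard the result covers every level, $r$ is at least the smaller of $1/6$ and the distance to the next level, and $O(S^{5/2})$ orbits suffice.
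\end{abstract}
\maketitle

\section{Introduction}

The periodic orbit sums of Gutzwiller \cite{Gut} and of Berry and Tabor \cite{BT} in general diverge on the real energy axis, so that eigenvalues have to be reconstructed by some form of resummation. For chaotic systems the cycle expansion \cite{CE} and the Riemann-Siegel lookalike formula \cite{BK} serve this purpose. For analytic hyperbolic systems the underlying meromorphic continuation is a theorem \cite{RF}.

Main and Wunner \cite{MW}, building on Refs.~\cite{MMT,MDBT}, presented two methods intended for chaotic and regular dynamics alike. One fits a sum of exponentials to a band-limited periodic orbit signal. The other applies Pad\'e approximants to the orbit sum ordered by Maslov index. For the circle billiard the Pad\'e method reproduces the Einstein-Brillouin-Keller (EBK) levels to at least seven digits, and harmonic inversion performs well too \cite{WMW}. That the Berry-Tabor sum of this system should give exactly the EBK levels was argued in Ref.~\cite{Rei}. We know of no convergence proof or error bound for either method in the integrable case.

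In this paper we show that the meromorphic ansatz behind both methods is not exact for this system, and we replace it by a method with a proved exponential rate. The method has two steps. The first is a half-integration of the response function, after which each level is a square-root branch point. The second locates this point from ratios of two weighted orbit sums. The weights depend only on the signal length and on one frequency scale.

Both steps have precedents. Square-root and logarithmic singularities of length series on flat tori were found by Dang, L\'eautaud and Rivi\`ere \cite{DLR}, and the multivalued continuation for analytic convex bodies was established with Guedes Bonthonneau \cite{DBLR}. These results are the closest to our Theorem~\ref{th1}. Exact classical trace formulae for integrable billiards appear in Ref.~\cite{Lu}. Costin and Dunne \cite{CD} showed that uniformization continues a truncated Taylor series optimally on a known Riemann surface. They also introduced the removal of singularities by a convolution and a change of variable, and suggested it as a way to locate them. We use these ideas together with Carleman's method of exponential damping factors \cite{Aiz}. What is new is the resulting quantization of the Berry-Tabor signal, its rate, and the analysis of the circle billiard.

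In Sec.~\ref{s2} we determine the singularities of the half-integrated sum. In Sec.~\ref{s3} we construct the filter, prove its convergence, and show that the exponent is optimal. The circle billiard and the comparison with earlier methods are the subject of Sec.~\ref{s4}. Section~\ref{s5} concludes.

\section{Half-integration of periodic orbit sums}
\label{s2}
\subsection{General remarks}

As in Ref.~\cite{MW} we consider a scaling system and the fluctuating part of its response function,
\begin{equation}
 g(k)=\sum_{\rm po}{\cal A}_{\rm po}\,\ee^{\ii kL_{\rm po}},\qquad \im k>0 .
\end{equation}
Here $k$ is the scaling parameter and $L_{\rm po}$ the scaled action, which we call the length. Let the system be integrable with two degrees of freedom. Choose a basis of the lattice of winding numbers, and label the rational tori in the sector which it spans by integers $0<j<n$. With $t=j/n$, and up to a constant and a power of $k$, the Berry-Tabor formula \cite{BT,WMW} reads
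\begin{equation}
 L_{\rm po}=n\ell(t),\qquad
 {\cal A}_{\rm po}=n^{-1/2}\,\ell(t)\,|\ell''(t)|^{1/2}\,\ee^{-\ii(n\beta+j\alpha)} .
\end{equation}
The real phases $\alpha,\beta$ contain the Maslov indices. A number $k>0$ is an EBK level if, for some $t\in(0,1)$ and integers $m,\nu$,
\begin{equation}
 k\ell'(t)=\alpha+2\pi m,\qquad k\,[\ell(t)-t\ell'(t)]=\beta+2\pi\nu .
\label{ebk}
\end{equation}
We treat two cases.
\begin{enumerate}
\item[(a)] A regular sector of any analytic system: $\ell$ is analytic on $[0,1]$, with $\ell>0$ and $\ell''\ne0$ there. In this case we taper the amplitudes by the factor $t(1-t)$.
\item[(b)] The full circle billiard of radius $1$: $\ell=2\sin\pi t$, $\alpha=0$, $\beta=3\pi/2$. No taper is used.
\end{enumerate}
The half-integrated response function is
\begin{equation}
 G(k)=\sum_{\rm po}\frac{{\cal A}_{\rm po}}{\sqrt{L_{\rm po}}}\,\ee^{\ii kL_{\rm po}}
 =\sum_{n\ge1}\frac1n\sum_{0<j<n}b(j/n)\,\ee^{\ii n\chi_0(j/n,k)} ,
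\label{G}
\end{equation}
where
\begin{equation}
 \chi_m(t,k)=k\ell(t)-\beta-(\alpha+2\pi m)t .
\end{equation}
In both cases $b$ is analytic on $[0,1]$ and vanishes at the endpoints, and $b/\ell$ is bounded. Apart from a constant factor, which we ignore in this section, $b>0$ on $(0,1)$.

We write $G(k)=\int\ee^{\ii ks}\dd\mu(s)$, and call the measure $\mu=\sum{\cal A}_{\rm po}L_{\rm po}^{-1/2}\delta_{L_{\rm po}}$ the signal. Its total variation on $(0,s]$ is $O(1+s)$. In case (a) this holds because $n=O(s)$. In case (b), put $J=\min(j,n-j)$. Then $L_{\rm po}\ge4J$, and the orbits with given $J$ have total weight $O(\sum_{n\ge2J}J/n^2)=O(1)$.

A real $k$ is called an edge value if $\chi_0(0,k)$ or $\chi_0(1,k)$ lies in $2\pi\mathbb Z$. Edge values are caused by cutting out a sector. They form two known arithmetic progressions in case (a), and there are none in case (b).

\subsection{Singularities of the half-integrated sum}

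\begin{theorem}\label{th1}
Let $k_*>0$ not be an edge value. If $k_*$ is not an EBK level, $G$ continues holomorphically to a neighborhood of $k_*$. If it is a level, then for small $v$ with $0<\arg v<\pi/2$,
\begin{equation}
 G(k_*+v^2)=H(v)/v ,
\label{loc}
\end{equation}
where $H$ is holomorphic near $0$ and $H(0)\ne0$.
\end{theorem}

\begin{proof}
The function $b\,\ee^{\ii n\chi_0}$ is smooth on $[0,1]$ and vanishes at both ends, so its Fourier series converges absolutely. Poisson summation over $j$ gives
\begin{equation}
 G(k)=\sum_{n\ge1}\sum_{m\in\mathbb Z}\int_0^1b(t)\,\ee^{\ii n\chi_m(t,k)}\,\dd t .
\label{pois}
\end{equation}

Let $k$ lie in a bounded set and let $|m|\ge m_0$, with $m_0$ large. Move the path to $\tilde t=t-\ii\eta\,{\rm sgn}(m)\,t(1-t)$, with a small fixed $\eta>0$. Let $t_e$ be the endpoint nearest to $t$, and put $d=|t-t_e|$ and $\xi=\chi_m(\tilde t,k)-\chi_m(t_e,k)$. Then
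\begin{equation}
 \im\xi\ge c|m|d,\qquad |\xi|\le C|m|d,\qquad |b(\tilde t)|\le Cd .
\label{cone}
\end{equation}
For $\im k>0$ the integrals in Eq.~(\ref{pois}) are therefore $O((nm)^{-2})$. For each of the remaining $m$ we have $\sum_n\int b\,\ee^{-n\ell\im k}\dd t\le\int b\,\dd t/(\ell\im k)<\infty$. We may thus sum over $n$ first:
\begin{equation}
 G(k)=\sum_mJ_m(k),\qquad J_m(k)=\int_0^1\frac{b(t)\,\dd t}{\ee^{-\ii\chi_m(t,k)}-1}.
\label{Jm}
\end{equation}

Now let $k$ be complex and close to $k_*$. Modulo $2\pi$, the value $\chi_m(t_e,k)$ does not depend on $m$ and is close to a real number outside $2\pi\mathbb Z$. By Eq.~(\ref{cone}), $\xi$ lies in a fixed cone pointing into the upper half plane. On the deformed path $\chi_m$ therefore stays away from $2\pi\mathbb Z$, and the integrand is $O(d\,\ee^{-c|m|d})$. Hence $J_m=O(m^{-2})$, and the sum over $|m|\ge m_0$ is holomorphic near $k_*$. In case (b), $\chi_m(t_e,k)\equiv-3\pi/2$ modulo $2\pi$ for all complex $k$. There this sum is holomorphic on any prescribed bounded set, once $m_0$ is large enough.

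It remains to consider a single $m$. At $k=k_*$ the integrand has finitely many poles on $[0,1]$, and none at the endpoints. Let $t_*$ be one of them, with $\chi_m(t_*,k_*)=2\pi\nu$. Near $(t_*,k_*)$ the integrand is a holomorphic function plus
\begin{equation}
 \frac{\ii\,b(t)/\ell(t)}{k-\kappa(t)},\qquad
 \kappa(t)=\frac{\beta+2\pi\nu+(\alpha+2\pi m)t}{\ell(t)} .
\label{kap}
\end{equation}
Suppose $\kappa'(t_*)\ne0$. For $\im k>0$ the pole then lies on one fixed side of the real $t$ axis. Indenting the path to the other side shows that its contribution is holomorphic at $k_*$.

The case $\kappa'(t_*)=0$ is equivalent to Eq.~(\ref{ebk}). Then $\kappa''(t_*)=-k_*\ell''(t_*)/\ell(t_*)\neq0$, so there is an increasing analytic coordinate $x$ with $\kappa=k_*\pm x^2$. The sign is that of $-\ell''$. With $B(x)=(b/\ell)\,\dd t/\dd x$ and $k=k_*+v^2$, the contribution of a neighborhood of $t_*$ is
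\[
 \ii\int_{-\delta}^{\delta}\frac{B(x)\,\dd x}{v^2\mp x^2}.
\]
Replace the segment by the upper semicircle, on which the integral is holomorphic in $v^2$. One pole is crossed, $x=v$ for the upper sign and $x=\ii v$ for the lower. It contributes
\begin{equation}
 \pi B(v)/v\qquad\mbox{or}\qquad \ii\pi B(\ii v)/v ,
\label{res}
\end{equation}
respectively. Since $B(0)>0$ and $\ell''$ has a fixed sign, the leading terms of degenerate tori cannot cancel.
\end{proof}

\section{Semiclassical quantization by conformal filtering}
\label{s3}

In this section we use only the properties just established. Fix the center $w_0$ of a frequency window and numbers $r>0$ and $M\ge2$. Let ${\cal C}(r,M)$ be the class of complex measures $\mu$ on $(0,\infty)$ with the following two properties.
\begin{enumerate}
\item[(C1)] $|\mu|((0,s])\le M(1+s)$ for all $s$.
\item[(C2)] For some real $k_*$ with $|k_*-w_0|\le r/4$, the transform $G$ has the form (\ref{loc}), where $H$ is holomorphic in $|v|^2<r$, $|H|\le M$ and $|H(0)|\ge1/M$.
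\end{enumerate}
Property (C1) implies
\begin{equation}
 |G(k)|\le M(1+1/\im k).
\label{Gb}
\end{equation}
The task is to find $k_*$ from the restriction of $\mu$ to $(0,S)$.

\subsection{Construction of the filter}

Choose $0<\rho<r$. In the variable $v=\sqrt{k-k_*}$ the upper half plane becomes a quadrant, and the two sheets around $k_*$ become a disk. We therefore consider
\[
 \Omega=\{|v|^2<\rho\}\cup\{0<\arg v<\pi/2\}.
\]
This domain has an elementary uniformization. For $u$ in $U=\{|u|>1,\ \im u>0\}$ put
\begin{equation}
 v=\sqrt{\rho u}\;\frac{3u^2+5}{5u^2+3},\qquad
 \zeta=\frac{9\rho}{25}\Big(u+\frac1u\Big).
\label{map}
\end{equation}
Differentiation gives
\[
 u\,\frac{\dd\log v^2}{\dd u}=\frac{15(u^2-1)^2}{(3u^2+5)(5u^2+3)} .
\]
This is positive for real $u$ with $|u|>1$ and negative on the open upper unit semicircle. So the two real half lines are mapped monotonically onto $[\sqrt\rho,\infty)$ and $\ii[\sqrt\rho,\infty)$. On the semicircle $|v|^2=\rho$, and $\arg v$ decreases from $0$ to $-3\pi/2$. The boundary of $U$ is thus mapped bijectively onto that of $\Omega$. Since $v\sim\frac35\sqrt{\rho u}$ at infinity, the argument principle shows that $u\mapsto v$ maps $U$ conformally onto $\Omega$.

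Consequently $\zeta(v)$ maps $\Omega$ conformally onto the upper half plane, and it is continuous and real on the boundary. The origin corresponds to $u=\ii\sqrt{5/3}$, so that
\begin{equation}
 \zeta(0)=\ii\sigma\rho,\qquad \sigma=\frac{18}{25\sqrt{15}}=0.1859\ldots
\end{equation}
Near infinity $\zeta$ is a holomorphic function of $v^2$, with $\zeta-v^2=O(v^{-2})$. The maximum principle then gives
\begin{equation}
 \im\zeta(v)\ge\im v^2\qquad(0<\arg v<\pi/2).
\label{imz}
\end{equation}

We define the filter and the weights, for $l=0,1$, by
\begin{align}
 F_S(v)&=\ee^{-\ii S[\zeta(v)-\zeta(0)]}\Big(\frac{\zeta(0)+\ii\rho}{\zeta(v)+\ii\rho}\Big)^2,\\
 \Psi_l(s)&=\frac{\ii}{4\pi}\int_{-\infty+2\ii\rho}^{\infty+2\ii\rho}\ee^{\ii qs}F_S(\sqrt q)\,q^{\,l-1/2}\,\dd q .
\label{Psi}
\end{align}
Above the path the integrand is $O(\ee^{-(s-S)\im q}|q|^{-3/2})$ for fixed $S$. Moving the path upward shows that $\Psi_l(s)=0$ for $s\ge S$. The sums
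\begin{equation}
 T_l(k)=\int\Psi_l(s)\,\ee^{\ii ks}\dd\mu(s)
 =\sum_{L_{\rm po}<S}\frac{{\cal A}_{\rm po}}{\sqrt{L_{\rm po}}}\,\Psi_l(L_{\rm po})\,\ee^{\ii kL_{\rm po}}
\label{T}
\end{equation}
therefore involve only orbits shorter than $S$. One quantization step of length $S$ is the replacement
\begin{equation}
 k\longmapsto k'=k+2\re\frac{T_1(k)}{T_0(k)} .
\label{step}
\end{equation}

\subsection{Convergence}

Fix $0<h<\sigma\rho$. Constants in this subsection depend only on $r,M,\rho,h$ and the window function $\varphi$ chosen below.

\begin{lemma}\label{lem1}
Let $\mu\in{\cal C}(r,M)$, let $k$ be real, and put $\varepsilon=k_*-k$. If $S$ is large and $S^2|\varepsilon|$ is below a small constant, then
\begin{align}
 T_0(k)&=H(0)+O(S^2|\varepsilon|+\ee^{-hS}),\label{T0}\\
 T_1(k)&=\tfrac12H(0)\,\varepsilon+O(S^2\varepsilon^2+\ee^{-hS}).\label{T1}
\end{align}
In particular $|k'-k_*|\le C(S^2\varepsilon^2+\ee^{-hS})$.
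\end{lemma}

\begin{proof}
The function ${\cal G}(v)=G(k+v^2)$ continues from the quadrant to the annulus $|\varepsilon|<|v|^2<r-|\varepsilon|$. There it equals $H(w)/w$, with $w=v(1-\varepsilon/v^2)^{1/2}$. By Fubini's theorem,
\[
 T_l(k)=-\frac1{2\pi\ii}\int{\cal G}(v)F_S(v)\,v^{2l}\,\dd v ,
\]
where the path is the hyperbola $\im v^2=2\rho$, running from $\ii\infty$ to $+\infty$.

Let $\Gamma$ have the same direction and consist of the two parts of the hyperbola $\im v^2=\delta$ on which $|v|^2\ge\rho$, joined by the long arc of the circle $|v|^2=\rho$. The integrand decays like $|v|^{-2}$ between the two paths, and Cauchy's theorem gives
\begin{equation}
 T_l(k)=\frac1{2\pi\ii}\oint_{|v|=1/S}{\cal G}F_S\,v^{2l}\dd v-\frac1{2\pi\ii}\int_\Gamma{\cal G}F_S\,v^{2l}\dd v .
\end{equation}
The function $\im\zeta$ vanishes on $\partial\Omega$, and $\zeta-v^2\to0$ at infinity. We can therefore fix $\delta$ so small that $\im\zeta\le\sigma\rho-h$ on $\Gamma$. By (C2) and Eq.~(\ref{Gb}), ${\cal G}$ is bounded on $\Gamma$. The second integral is thus $O(\ee^{-hS})$.

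On the small circle $F_S=O(1)$, and $F_S(0)=1$. Write
\[
 H(w)/w=H(0)/w+H_1(w^2)+wH_2(w^2),
\]
where $H_1$ and $H_2$ are holomorphic and bounded near $0$. Since $w^2=v^2-\varepsilon$, they are holomorphic in $v$. On $|v|=1/S$ we have
\[
 \frac1w=\frac1v+\frac{\varepsilon}{2v^3}+O(\varepsilon^2S^5),\qquad
 w=v-\frac{\varepsilon}{2v}+O(\varepsilon^2S^3).
\]
Modulo functions holomorphic inside the circle, it follows that
\[
 {\cal G}=\frac{H(0)}v+O(|\varepsilon|S^3),\qquad
 v^2{\cal G}=\frac{\varepsilon H(0)}{2v}+O(\varepsilon^2S^3).
\]
Integration gives Eqs.~(\ref{T0}) and (\ref{T1}). The last claim follows from $|H(0)|\ge1/M$.
\end{proof}

A starting value is supplied by an ordinary smoothed spectrum. Fix a smooth function $\varphi\ge0$, not identically zero, with compact support in $(0,1)$, and put
\[
 \Lambda_S(k)=\int\varphi(s/S)\,\ee^{\ii ks}\dd\mu(s).
\]
The method is as follows.
\begin{enumerate}
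\item Let $k_0$ maximize $|\Lambda_S(k)|$ on the window $|k-w_0|\le r/4$.
\item Let $S_0$ be the first odd multiple of $\pi$ above $S^{1/5}$, and put $S_p=S_0+2\pi p$. As long as $S_p\le S$, obtain $k_{p+1}$ from $k_p$ by the step (\ref{step}) of length $S_p$.
\end{enumerate}
The bound $M$ need not be known.

\begin{theorem}\label{th2}
For all sufficiently large $S$ and all $\mu\in{\cal C}(r,M)$, the last iterate differs from $k_*$ by at most $C\ee^{-hS}$.
\end{theorem}

\begin{proof}
Write $\varphi(t)\ee^{t}=\int a(x)\ee^{\ii xt}\dd x$ with a Schwartz function $a$. Then
\[
 \Lambda_S(k)=\int a(x)\,G\big(k+(x+\ii)/S\big)\,\dd x .
\]
By Eq.~(\ref{Gb}), the range $|x|>\sqrt S$ contributes less than any power of $1/S$. In the remaining range we use (C2). At $k=k_*$ this gives
\[
 \Lambda_S(k_*)=S^{1/2}H(0)\int\frac{a(x)\,\dd x}{\sqrt{x+\ii}}+O(1),
\]
and the integral equals $(\ii\pi)^{-1/2}\int\varphi(t)t^{-1/2}\dd t\ne0$. At points of the window with $|k-k_*|\ge2S^{-1/2}$ it gives $\Lambda_S(k)=O(S^{1/4})$. Hence $|k_0-k_*|\le2S^{-1/2}$ for large $S$.

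Put $x_p=S_p^2|k_p-k_*|$, so that $x_0\to0$ as $S\to\infty$. While $x_p$ is small, Lemma~\ref{lem1} yields
\[
 x_{p+1}\le2C\big(x_p^2+S_p^2\,\ee^{-hS_p}\big).
\]
Choose $c>0$ within the range of the lemma and with $2Cc\le\frac12\ee^{-2\pi h}$. For large $S$, induction shows that $x_p\le c$ for all $p$. Therefore
\[
 x_{p+1}\le\tfrac12\ee^{-2\pi h}x_p+2CS_p^2\,\ee^{-hS_p},
\]
and so $x_p=O\big((2^{-p}\ee^{hS_0}+S_p^2)\,\ee^{-hS_p}\big)$. At the last iterate $p\sim S/2\pi$, while $S_0\sim S^{1/5}$. The claim follows.
\end{proof}

Since $\rho$ may be chosen close to $r$, every exponent $h<\sigma r$ is attained. By Eq.~(\ref{T0}) the last value of $T_0$ gives $H(0)$ with the same exponents. Theorems~\ref{th1} and \ref{th2} together show that, in a regular sector of any analytic integrable system, each EBK level that is not an edge value is found with exponentially small error from $O(S^2)$ orbits.

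\subsection{Optimality of the exponent}

\begin{theorem}\label{th3}
For large $S$ there are two signals in ${\cal C}(r,M)$ that coincide on $(0,S)$ and whose branch points are $S^{-4}\ee^{-\sigma rS}$ apart. Hence no method achieves an exponent larger than $\sigma r$ on the whole class.
\end{theorem}

\begin{proof}
We may take $w_0=0$. Use the map (\ref{map}) with $\rho=r$, and put $\varepsilon=S^{-4}\ee^{-\sigma rS}$. The first signal is $(\ii\pi s)^{-1/2}\ee^{-\ii\varepsilon s}\dd s$. Its transform is $G_0(k)=(k-\varepsilon)^{-1/2}$, and it belongs to the class.

For $|v|\ge1/S$ the function $f(v)=(v^2-\varepsilon)^{-1/2}-v^{-1}$ is $O(\varepsilon|v|^{-3})$. Put $\Phi=(\zeta+\ii r)\,\ee^{-\ii S\zeta}f$, and let
\[
 \Phi_-(v)=\frac1{2\pi\ii}\oint_{|z|=1/S}\frac{\Phi(z)\,\dd z}{v-z}
\]
be the principal part of its Laurent series. On the circle of integration $\Phi=O(\varepsilon S^3\ee^{\sigma rS})=O(1/S)$. Thus $\Phi_-=O(1/S)$ for $|v|\ge2/S$. The function
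\begin{equation}
 W=\frac{\ee^{\ii S\zeta}(\Phi-\Phi_-)}{\zeta+\ii r}=f-\frac{\ee^{\ii S\zeta}\,\Phi_-}{\zeta+\ii r}
\label{W}
\end{equation}
extends holomorphically to all of $\Omega$. Since $|\ee^{\ii S\zeta}|\le1$, we have $(\zeta+\ii r)W=O(1/S)$ for $|v|\ge2/S$. By the maximum principle this holds throughout $\Omega$. Hence $|W|\le C/[S(1+|v|^2)]$.

By the Paley-Wiener theorem, $W(\sqrt k)$ is the transform of a function in $L^2(0,\infty)$ of norm $O(1/S)$. So $G_1(k)=k^{-1/2}+W(\sqrt k)$ is the transform of a signal in the class, with $k_*=0$ and $H=1+vW$. Finally $G_0-G_1=f-W$. By Eqs.~(\ref{W}) and (\ref{imz}) this is $O(\ee^{-S\im k}/|k|)$ for $\im k\ge1$. The Paley-Wiener theorem shows that the difference of the two signals is supported in $[S,\infty)$.
\end{proof}

\section{Results and discussion}
\label{s4}
\subsection{The circle billiard}

We use the amplitudes of Ref.~\cite{MW},
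\begin{equation}
 L_{\rm po}=2n\sin\frac{\pi j}n,\qquad
 {\cal A}_{\rm po}=\sqrt{\frac\pi2}\;\ee^{-\ii\pi/4}\;\ii^{\,n}\,\frac{L_{\rm po}^{3/2}}{n^2}.
\end{equation}
Here $n$ is the number of bounces, and $j$ and $n-j$ label the two directions of traversal. Thus $b(t)=\sqrt{2\pi}\,\ee^{-\ii\pi/4}\sin\pi t$. In the variable $\gamma=\pi t$ the functions (\ref{kap}) become
\begin{equation}
 \kappa(\gamma)=\frac{I+m\gamma}{\sin\gamma},\qquad I\in\pi\big(\mathbb Z+\tfrac34\big).
\label{kc}
\end{equation}
Equation (\ref{ebk}) takes the familiar form
\[
 \sqrt{k^2-m^2}-|m|\arccos\frac{|m|}k=\pi\big(n_r+\tfrac34\big),\qquad n_r=0,1,2,\dots
\]

\begin{theorem}\label{th4}
Let $k_*$ be any EBK level of the circle billiard, and let $\Delta$ be its distance from the nearest other level.
\begin{enumerate}
\item[(i)] As $y\downarrow0$,
\begin{equation}
 g(k_*+\ii y)=\frac1{\sqrt{k_*}}\sum_m\Big[\frac1{\ii y}-\frac{D_m}{k_*}\log y\Big]+O(1),
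 \qquad D_m=\frac58+\frac{m^2}{6(k_*^2-m^2)} .
\label{log}
\end{equation}
The sum runs over the angular momenta $m$ that belong to $k_*$. In particular, $g$ has no meromorphic continuation to any neighborhood of $k_*$.
\item[(ii)] Let $r_*$ be the distance from $k_*$ to the set formed by $0$, the other levels, and the non-real critical values of the functions (\ref{kc}). Then $r_*\ge\min(\Delta,1/6)$, and $H$ is holomorphic in $|v|^2<r_*$.
\item[(iii)] For every $h<\sigma r_*$, the level is obtained with error $O(\ee^{-hS})$ from $O(S^{5/2})$ orbits, all shorter than $S$.
\end{enumerate}
\end{theorem}

The three parts are proved in turn.

\subsubsection{Logarithmic singularities}

Let $\gamma_*\in(0,\pi)$ be the critical point of $\kappa$, so that $k_*\cos\gamma_*=m$. Let $\gamma(v)$ be the solution of $\kappa(\gamma)=k_*+v^2$ with $\gamma(0)=\gamma_*$ and $\gamma'(0)>0$. By Eq.~(\ref{res}), the singular part of $J_m$ is
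\begin{equation}
 R(v)=\sqrt{\pi/2}\;\ee^{-\ii\pi/4}\,\gamma'(v)/v .
\label{R}
\end{equation}
With $z=\gamma-\gamma_*$ and $\tau=\cot\gamma_*$, Taylor expansion gives
\[
 v^2=\tfrac12k_*z^2Q(z),\qquad
 Q(z)=\frac{1+\tau z/3-z^2/12}{1+\tau z-z^2/2}+O(z^3).
\]
The coefficient of $z^2$ in $Q^{-3/2}$ is
\[
 \Big(-\frac34+\frac{3\tau^2}8\Big)-\frac{3\tau^2}4+\Big(\frac18+\frac{5\tau^2}{24}\Big)
 =-\frac58-\frac{\tau^2}6=-D_m .
\]
By Lagrange inversion, the even part of $\gamma'(v)$ is $\sqrt{2/k_*}\,(1-2D_mv^2/k_*+\dots)$. The odd part contributes a function holomorphic in $k$. Hence, for small $q$ in the upper half plane,
\begin{equation}
 G'(k_*+q)=-\sqrt{\frac{\pi}{k_*}}\,\ee^{-\ii\pi/4}\sum_m\Big[\frac{q^{-3/2}}2+\frac{D_m}{k_*}\,q^{-1/2}\Big]+O(1).
\label{Gp}
\end{equation}
Termwise integration of Eq.~(\ref{G}) shows that
\[
 g(k)=-\frac{\ii}{\sqrt\pi}\int_0^\infty t^{-1/2}\,G'(k+\ii t)\,\dd t .
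\]
Insert Eq.~(\ref{Gp}) for small $t$, and note that $G'$ decays exponentially for large $t$. With
\[
 \int_0^\infty\frac{\dd t}{t^{1/2}(y+t)^{3/2}}=\frac2y,\qquad
 \int_0^1\frac{\dd t}{t^{1/2}(y+t)^{1/2}}=-\log y+O(1)
\]
we obtain Eq.~(\ref{log}). All $D_m$ are positive, so the logarithm never cancels. This proves (i). The calculation also shows that $H(0)$ is $\sqrt{\pi/k_*}\,\ee^{-\ii\pi/4}$ times the multiplicity of the level, so the method yields multiplicities as well.

\subsubsection{Size of the two-sheeted disk}

We first show that a non-real critical point $\gamma=x+\ii y$ of $\kappa$ has a critical value $k$ with $|\im k|>1/6$. For $m=0$ there are no such points. For $m\ne0$ we have $\tan\gamma-\gamma=I/m$ and $k=m/\cos\gamma$. Shifts of $\gamma$ by $\pi$ and reflections preserve $|\im k|$ and keep $I$ in $\pi(\mathbb Z\pm\frac14)$. We may thus assume $0\le x\le\pi/2$, $y>0$ and $|I|\ge\pi/4$.

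The imaginary part of the critical point equation gives
\[
 |\cos\gamma|^2=\frac{\sinh2y}{2y},\qquad\mbox{that is,}\qquad
 \sin^2x=\Big(1-\frac{\tanh y}{y}\Big)\cosh^2y .
\]
Hence $0<\sin x\le y\cosh y/\sqrt3$. The condition $\sin^2x\le1$ means $y\tanh y\le1$, so $y<1.2$. Furthermore
\[
 \frac{|\im k|}{|m|}=\frac{y\sin x}{\cosh y},\qquad
 \frac{|I|}{|m|}=x-\frac{2y}{\sinh2y}\sin x\cos x\le\frac\pi2\sin^3x+\frac23y^2\sin x .
\]
The last step uses $x-\sin x\cos x\le\frac\pi2\sin^3x$ and $1-2y/\sinh 2y\le\frac23y^2$. Dividing, and using $\sin^2x\le\sin x$, we find
\[
 \frac{|I|}{|\im k|}\le\frac{\pi}{2\sqrt3}\cosh^2y+\frac23\,y\cosh y<4.5 .
\]
Thus $|\im k|>\pi/18>1/6$. Since $k_*\ge3\pi/4$, it follows that $r_*\ge\min(\Delta,1/6)$.

The continuation of a branch of $\kappa^{-1}$ along a path can fail only if the branch tends to a critical point or to infinity \cite{Nev}. Escape to infinity is impossible at any $k\ne0$. For $m=0$ this is clear. For $m\ne0$, convergence of $\kappa(\gamma)$ to $k$ along a path to infinity would force $|\im\gamma|\to\infty$. Then $\pm\ii\gamma-\log\gamma$ would converge, which is absurd.

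Let $D$ be the disk $|k-k_*|<r_*$. Its open upper and lower halves contain neither critical values nor $0$. Every branch of $\kappa^{-1}$ therefore continues throughout each half.

It follows that $\gamma(v)$ continues along every radius of the disk $|v|^2<r_*$ other than the four on the axes. Along those four, $\kappa(\gamma)$ is real. On the lines $\re\gamma=0$ and $\re\gamma=\pi$ the function $\kappa$ takes no finite real values, because $I\notin\pi\mathbb Z$. So $\gamma$ stays between these lines. A critical point there with a value on the diameter of $D$ must be real, by the estimate above. Its value is then an EBK level, and the only level in $D$ is $k_*$. Hence no critical point is met for $v\ne0$, and $\gamma(v)$ is holomorphic in $|v|^2<r_*$.

Now consider $J_m$. The integral in Eq.~(\ref{Jm}) also defines a holomorphic function $J_m^-$ in the lower half plane. Continue $J_m$ from above through a point $k\ne k_*$ of the diameter of $D$, and straighten the indented path. The result is $J_m^-$ plus finitely many residues. Since $b/\ell$ is constant, each residue is a constant multiple of the derivative of a branch of $\kappa^{-1}$. So $J_m$ continues throughout the lower half of $D$.

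Put $R=0$ if $m$ does not belong to $k_*$. Then $J_m-R$ is holomorphic in the upper half of $D$. It is holomorphic near each point of the diameter by the proof of Theorem~\ref{th1}, and it continues throughout the lower half. It is therefore holomorphic in $D$. So is the sum over $|m|\ge m_0$. With Eq.~(\ref{R}) this proves (ii).

\subsubsection{Accumulating orbits}

By (ii), the signal lies in ${\cal C}(r,M)$ for every $r<r_*$, with suitable $M$ and $w_0$. Theorem~\ref{th2} gives the rate stated in (iii). However, the lengths accumulate at the multiples of $2\pi$, so that infinitely many orbits are shorter than $S$. This is a known difficulty \cite{WMW}. We now reduce the sums (\ref{T}) to finite ones.

Let $S$ be an odd multiple of $\pi$, as all the $S_p$ are. For large $|q|$ the integrand of Eq.~(\ref{Psi}) is $\ee^{\ii q(s-S)}$ times a function that is holomorphic off the negative imaginary axis and bounded by $\ee^{CS}|q|^{-3/2}$. For $s<S$ we may therefore turn both ends of the path vertically downward. This continues $\Psi_l$ holomorphically to $\re s<S$, with $|\Psi_l(s)|\le\ee^{CS}$ when also $\re s\ge0$ and $|\im s|\le1$.

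An orbit shorter than $S$ has $J=\min(j,n-j)<S/4$. Put $N=\lceil C_1S^{3/2}\rceil$, with $C_1$ large. Then $L=2n\sin(\pi J/n)$ satisfies $|L-2\pi J|\le1$ for all complex $n$ with $|n|\ge N/2$. So for $n\ge N$ we have $L<S$ exactly when $2\pi J\le S-\pi$.

For each such $J$, the terms of $T_l$ with $n\ge N$ form a series $\sum_{n\ge N}\ii^nf(n)$. Here $f$ is a constant multiple of $n^{-2}L\,\Psi_l(L)\,\ee^{\ii kL}$. It is holomorphic for $|n|\ge N/2$ and bounded there by $\ee^{CS}|n|^{-2}$. Let $\nabla f(n)=f(n+1)-f(n)$ and $\omega=\ii/(1-\ii)$. Euler's transformation reads
\[
 \sum_{n\ge N}\ii^nf(n)=\frac{\ii^N}{1-\ii}\sum_{p<P}\omega^p\,\nabla^pf(N)+\omega^P\sum_{n\ge N}\ii^n\,\nabla^Pf(n).
\]
Cauchy's estimate gives $|\nabla^Pf(n)|\le P!\,(2/n)^P\ee^{CS}n^{-2}$. With $P=\lceil S\rceil$, the last sum is at most $\ee^{CS}S^{-S/2}$. Dropping it for every $J$ therefore leaves Eqs.~(\ref{T0}) and (\ref{T1}) intact.

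In the starting sum $\Lambda_S$ the orbits with $n\ge N$ can simply be omitted. One summation by parts bounds their contribution by $O(S^2/N^2)=o(1)$. What remains are the orbits with $J<S/4$ and $n<N+P$, and their number is $O(S^{5/2})$. This proves (iii).

\subsection{Conformal filtering vs.\ harmonic inversion and Pad\'e approximant}

The two methods of Ref.~\cite{MW} model the singularity at a level by a pole. By Eq.~(\ref{log}) this model is not exact for any level of the circle billiard. The logarithm has the small coefficient $D_m/k_*$, which is consistent with the good accuracy reported for moderate signal lengths. The general convergence theorem for Pad\'e approximants to multivalued functions \cite{Sta} holds in capacity away from a system of cuts, and gives no rate at the branch points themselves.

A solvable model shows what the logarithm can cost. The series with terms $\ee^{\ii n\chi}[1+c/(n+1)]$, $n\ge0$, $c\ne0$, has a pole with an attached logarithm at $\chi=0$. Its $[N-1/N]$ Pad\'e approximant has poles where $\ee^{-\ii\chi}$ is a zero of the $N$th orthogonal polynomial $Q_N$ for the measure $\delta_1+c\,\dd x$ on $[0,1]$. These are Legendre-type polynomials \cite{Koo}. In terms of the shifted Legendre polynomials $P_p$,
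\[
 Q_N=P_N-\frac1{N^2+c}\sum_{p<N}(2p+1)P_p .
\]
Thus $Q_N(1)=c/(N^2+c)$ and $Q_N'(1)\sim N^2/2$, while $Q_N''=O(N^4)$ for $|x-1|\le N^{-2}$. The nearest pole is therefore displaced by $|\chi|\sim2|c|N^{-4}$. This is a statement about the model only. We have not proved a lower bound for the error of the algorithms of Ref.~\cite{MW} on the full billiard signal.

In contrast, conformal filtering gains asymptotically one decimal digit for each additional length $12.4/r$, and it needs no ordering parameter. The price is that the weights are bounded only by $\ee^{CS}$, so that the orbit data should be supplied to a number of digits proportional to $S$. Our estimates are asymptotic in $S$ for a fixed level. No numerical comparison has been made, and we do not claim an advantage at the signal lengths used in Ref.~\cite{MW}.

\section{Conclusion}
\label{s5}

We have given a periodic orbit quantization of integrable systems with a proved exponential rate of convergence. Division of the Berry-Tabor amplitudes by $\sqrt{L_{\rm po}}$ makes the EBK levels two-sheeted branch points, and an explicit filter locates them with any exponent below $18r/(25\sqrt{15})$. For the circle billiard this holds at every level, with an explicit $r$ and finitely many orbits, although the original response function is meromorphic at none of the levels.

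The results concern the regular half of the problem treated in Ref.~\cite{MW}. They do not address the three-disk system, and the limits obtained are the semiclassical levels, not the exact quantum ones. The optimality in Theorem~\ref{th3} refers to the class ${\cal C}(r,M)$; methods that use further knowledge of a particular system may do better. Estimates uniform in the wave number, and the extension to more than two degrees of freedom, are not treated here.

\end{document}
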